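\documentclass[oneside]{amsart}
\usepackage[width=160mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Problem*}{Problem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\su}{\mathfrak{su}(2)}
\DeclareMathOperator{\Area}{Area}

\title{Constant mean curvature annuli with an associate deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find an immersed annulus of constant mean curvature one in $\bR^3$ whose associate surfaces are all single valued, although it does not factor through any simply connected surface of constant mean curvature, even a branched one. This answers a question of Hoffmann, Sageman-Furnas and Szewieczek. The annulus is inextendible, but we do not claim that it is complete. It yields examples on every non-compact orientable surface other than the plane.
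\end{abstract}

\maketitle

\section{Introduction}
In 1867, O. Bonnet \cite{Bonnet} showed that a simply connected surface of constant mean curvature in $\bR^3$ which is not totally umbilical can be bent through a circle of surfaces with the same metric and the same mean curvature. This circle is the \emph{associate deformation}, see also \cite{Lawson}. When the surface has topology, its associates are defined on the universal cover and a period problem appears. For a minimal surface the problem amounts to the vanishing of the flux, which is three real conditions for each cycle. For non-zero mean curvature, a whole family of flat connections must have trivial holonomy.

In 2001, A. Bobenko and M. Umehara \cite{BU} proved that this never happens on a closed surface of positive genus. In 2013, B. Smyth and G. Tinaglia found an obstruction valid for every topology.
\begin{Theorem*}[B. Smyth, G. Tinaglia \cite{ST}]
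The congruence classes of isometric immersions of an oriented surface into $\bR^3$ with a given non-zero constant mean curvature form either a finite set or the circle of an associate deformation. In the second case the force and the torque of every cycle vanish.
\end{Theorem*}
Very recently this necessary condition was shown to be insufficient, by means of surfaces foliated by spherical curvature lines.
\begin{Theorem*}[T. Hoffmann, A. O. Sageman-Furnas, G. Szewieczek \cite{HSS}]
There is a complete immersed cylinder of non-zero constant mean curvature, with vanishing force and torque, which has no associate deformation.
\end{Theorem*}
The same authors ask whether the second case of the Smyth--Tinaglia alternative occurs at all in the presence of topology \cite[Question (i)]{HSS}.
\begin{Problem*}
Is there a non-simply connected immersion of non-zero constant mean curvature in $\bR^3$ with an associate deformation?
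\end{Problem*}
Some trivial answers have to be discarded. One may delete a closed set from a simply connected surface, delete the branch points from a simply connected branched surface, or pull back such a surface by a local diffeomorphism. In all these cases the immersion \emph{factors} as $f=g\circ h$, where $h$ is smooth and $g:S\to\bR^3$ is a possibly branched surface of constant mean curvature with $S$ simply connected. We know of no earlier example which is not of this form. Our main result provides one.

\begin{main}[Theorem \ref{annulus}]\label{A}
There is a conformal immersion $f:\bC\setminus[-1,1]\to\bR^3$ of constant mean curvature one with the following properties.
\begin{itemize}
\item[I.] It has an associate deformation.
\item[II.] Let $\gamma$ be a smooth simple closed curve surrounding $[-1,1]$. If near $\gamma$ the immersion factors as $g\circ h$ through a branched surface $g:S\to\bR^3$ of constant mean curvature, then $h\circ\gamma$ is not null-homologous in $S$. In particular $S$ is not simply connected.
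\item[III.] It has no proper extension to a connected branched surface of constant mean curvature.
\end{itemize}
\end{main}
The Problem is stated in \cite{HSS} without a completeness hypothesis, and it is in this form that we solve it. Item III is weaker than completeness. We do not decide whether a complete example exists.

The immersion $f$ is a limit of immersed planes, from which it inherits the associate deformation. The limit cannot be filled in because an unbounded amount of area accumulates on the segment. This relies on the following loss of compactness, which is impossible for minimal disks since their area is a boundary integral.

\begin{main}[Theorem \ref{area}]\label{B}
There is a sequence of conformal immersions of a closed disk, of constant mean curvature one and with a common Hopf differential, which converges smoothly to an immersion near the boundary and whose areas tend to infinity.
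\end{main}

The topology of the annulus plays no special role.

\begin{main}[Theorem \ref{topologies}]\label{C}
Every connected non-compact orientable surface which is not simply connected has an immersion of constant mean curvature one, with an associate deformation, that does not factor through a simply connected branched surface of constant mean curvature.
\end{main}

Our tools are standard ones. They are the Sym--Bobenko formula \cite{Bobenko}, the construction of J. Dorfmeister, F. Pedit and H. Wu \cite{DPW}, and the Bianchi--B\"acklund transformation \cite{SW} in the form of dressing by simple factors \cite{Uhlenbeck,TU,BDLQ}. The use of Darboux transformations to produce equations with trivial monodromy for every spectral parameter goes back to J. Duistermaat and F. Gr\"unbaum \cite{DG}, and A. Oblomkov \cite{Oblomkov} treated the transformations of the harmonic oscillator. In that setting Kh. Ishkin \cite{Ishkin} proved that trivial monodromy along the boundary of a convex domain forces the potential to extend meromorphically to the interior, which points towards a negative answer to the Problem. We work instead with an equation having two turning points inside the curve. It has infinitely many solutions whose zeros all lie on the segment joining these points, and the corresponding transformations can be iterated indefinitely with almost no effect away from the segment.

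In Section \ref{setting} we recall the flat connections of a constant mean curvature surface and prove two lemmas about limits. In Section \ref{construction} we introduce a class of immersed planes and transform them with Hermite functions. In Section \ref{areasection} we estimate the area of the transforms and prove Theorem \ref{B}. In Section \ref{limit} a Baire category argument gives Theorem \ref{A}, and in Section \ref{application} we deduce Theorem \ref{C}.

\section{Geometrical setting}\label{setting}
We identify $\bR^3$ with $\su$ so that $ab=-\langle a,b\rangle+a\times b$. The inner product is extended complex bilinearly, and $\langle a,a\rangle=\det a$.

A \emph{branched CMC surface} is a non-constant smooth map $f:\Sigma\to\bR^3$ from a connected Riemann surface which satisfies, in local coordinates $z=x+iy$,
\begin{equation}\label{Hsystem}
\langle f_z,f_z\rangle=0,\qquad f_{xx}+f_{yy}=2f_x\times f_y.
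\end{equation}
The zeros of $df$ are isolated and are called branch points. The other points are \emph{regular}. If all points are regular we call $f$ a \emph{CMC immersion}. At regular points the metric is $e^{2\omega}|dz|^2$ and the mean curvature with respect to $N=e^{-2\omega}f_x\times f_y$ equals one. We normalize the holomorphic Hopf differential $q\,dz^2$ by $q=-\frac12\langle f_{zz},N\rangle$. The structure equations then include
\begin{equation}\label{structure}
f_{zz}=2\omega_zf_z-2qN,\qquad N_z=-f_z+4qe^{-2\omega}f_{\bar z}.
\end{equation}
In particular
\begin{equation}\label{quartic}
4q^2=\langle f_{zz},f_{zz}\rangle ,
\end{equation}
so $q^2dz^4$ extends holomorphically across the branch points. We refer to lengths measured with $|q|^{1/2}|dz|$ as \emph{$q$-lengths}. If $q\not\equiv0$, they define a distance which induces the topology of $\Sigma$.

Put $\varphi=f_z/2i$, so that $\varphi^*=f_{\bar z}/2i$. Equations \eqref{Hsystem} say that $\varphi$ is nilpotent and that
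\begin{equation}\label{phieq}
\varphi_{\bar z}=[\varphi,\varphi^*].
\end{equation}
For $\lambda\in\bC^*$ consider the connection $d+A^\lambda$ on the trivial bundle $\Sigma\times\bC^2$, where
\begin{equation}\label{family}
A^\lambda=(\lambda^{-1}-1)\,\varphi\,dz+(1-\lambda)\,\varphi^*d\bar z .
\end{equation}
The coefficient of $dz\wedge d\bar z$ in its curvature is
\[
(1-\lambda)\big((\varphi^*)_z-[\varphi,\varphi^*]\big)+(1-\lambda^{-1})\big(\varphi_{\bar z}-[\varphi,\varphi^*]\big).
\]
Hence \eqref{phieq} holds if and only if all these connections are flat. The surface is recovered from
\begin{equation}\label{recover}
df=-2i\,\partial_\lambda A^\lambda\big|_{\lambda=1}.
\end{equation}
The next three lemmas are well known, and we include the short proofs to fix the conventions.

\begin{lem}\label{converse}
Let $A^\lambda$, $0<|\lambda|\le1$, be smooth $\mathfrak{sl}_2(\bC)$-valued one-forms on $\bC$, continuous in $\lambda$ and holomorphic for $|\lambda|<1$, such that $d+A^\lambda$ is flat. Suppose that $A^\lambda$ is $\su$-valued for $|\lambda|=1$, that $A^1=0$, and that $A^\lambda=\lambda^{-1}\varphi\,dz+O(1)$ as $\lambda\to0$, with $\varphi$ smooth, nilpotent and nowhere zero. Then $A^\lambda$ is the family \eqref{family} of a CMC immersion $f:\bC\to\bR^3$.
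\end{lem}
\begin{proof}
The Fourier series of $A^\lambda$ on the unit circle starts with $\lambda^{-1}\varphi\,dz$. Being skew-Hermitian, it ends with $-\lambda\varphi^*d\bar z$. The condition $A^1=0$ then gives \eqref{family}, and flatness gives \eqref{phieq}. The $\su$-valued form $2i(\varphi\,dz+\varphi^*d\bar z)$ is therefore closed. Any primitive $f$ satisfies \eqref{Hsystem} and $f_z\ne0$.
\end{proof}

\begin{defn}
A CMC immersion has \emph{trivial holonomy} if $d+A^\lambda$ has trivial holonomy whenever $|\lambda|=1$.
\end{defn}

\begin{lem}[\textit{Cf.} \cite{Bobenko}]\label{associates}
Let $f:\Sigma\to\bR^3$ be a CMC immersion with trivial holonomy. Then there is a smooth family of CMC immersions $f^t:\Sigma\to\bR^3$, $t\in\bR/2\pi\bZ$, with $df^0=df$, with the same metric as $f$ and with Hopf differential $e^{-it}q\,dz^2$. That is, $f$ has an associate deformation.
\end{lem}
\begin{proof}
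Let $\lambda=e^{it}$ and let $\Psi:\Sigma\to SU(2)$ solve $d\Psi=-A^\lambda\Psi$, with $\Psi$ equal to the identity at a base point. It is single valued by hypothesis. Hence so is $f^t=2\Psi^{-1}\partial_t\Psi$, and
\[
df^t=-2\Psi^{-1}(\partial_tA^\lambda)\Psi=\Psi^{-1}\big(\lambda^{-1}f_z\,dz+\lambda f_{\bar z}\,d\bar z\big)\Psi .
\]
Thus $f^t$ has the same metric as $f$, and its normal is $\Psi^{-1}N\Psi$. Differentiating again and using \eqref{phieq}, we get $f^t_{z\bar z}=\Psi^{-1}f_{z\bar z}\Psi$ and $f^t_{zz}=\lambda^{-1}\Psi^{-1}f_{zz}\Psi$.
\end{proof}

We identify a complex line $L\subset\bC^2$ with the unit vector
\[
\nu(L)=i(\pi-\pi^\perp)\in\su,
\]
where $\pi$ and $\pi^\perp$ are the orthogonal projections onto $L$ and $L^\perp$. This identifies $\bC P^1$ with the unit sphere.

\begin{lem}\label{kernel}
For a CMC immersion, $N=\nu(\ker\varphi)$, and $\varphi v_z=qv$ for every smooth section $v$ of $\ker\varphi$.
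\end{lem}
\begin{proof}
We have $Nf_z=N\times f_z=if_z$. So $N$ acts as $i$ on $\operatorname{im}\varphi=\ker\varphi$, which is the first claim. Differentiating $\varphi v=0$ and using \eqref{structure}, we obtain $\varphi v_z=-\frac1{2i}f_{zz}v=-iqNv=qv$.
\end{proof}

From now on, convergence of maps means smooth convergence on compact sets.

\begin{lem}\label{closed}
Let $q\,dz^2$ be a holomorphic quadratic differential without zeros on $\Sigma$. The CMC immersions with this Hopf differential and with trivial holonomy form a closed subset of $C^\infty(\Sigma,\bR^3)$. For each of them, the parallel surface $f+N$ is a conformal immersion with normal $-N$.
\end{lem}
\begin{proof}
A limit $f$ of such immersions satisfies \eqref{Hsystem} and \eqref{quartic}. Differentiating $\langle f_z,f_z\rangle=0$ twice gives $4q^2=-\langle f_z,f_{zzz}\rangle$, so $f_z$ never vanishes. The normals therefore converge, and $f$ has Hopf differential $q\,dz^2$. Parallel transport along a fixed loop depends continuously on $f$, so the holonomy remains trivial. Finally, $(f+N)_z=4qe^{-2\omega}f_{\bar z}$ by \eqref{structure}. Hence $f+N$ is a conformal immersion with the same tangent planes as $f$ and the opposite orientation.
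\end{proof}

\begin{defn}
Let $f:\Sigma\to\bR^3$ and $g:S\to\bR^3$ be branched CMC surfaces. Two regular points $p\in\Sigma$ and $s\in S$ are \emph{matched} if there is a biholomorphism $u$ from a neighborhood of $p$ to a neighborhood of $s$ with $u(p)=s$ and $g\circ u=f$. A CMC immersion is \emph{simple} if no two distinct points of its domain are matched.
\end{defn}
Being matched is an equivalence relation. The germ of $u$ is unique, because $g$ is injective near $s$, and $u$ preserves the metric and the Hopf differential.

\begin{lem}\label{matching}
Let $f_j\to f$ and $g_j\to g$ be convergent sequences of branched CMC surfaces. Let $p_j\to p$ and $s_j\to s$, where $p$ and $s$ are regular for $f$ and $g$. If $p_j$ and $s_j$ are matched for $f_j$ and $g_j$, then $p$ and $s$ are matched for $f$ and $g$.
\end{lem}
\begin{proof}
We have $f(p)=g(s)$, with the same oriented tangent plane. For large $j$, the surfaces $f_j$ near $p$ and $g_j$ near $s$ are graphs over one fixed disk in this plane. The two graphing functions solve the constant mean curvature equation, so they are real analytic. They agree near the projection of $f_j(p_j)$, hence on the whole disk. The limit graphs thus coincide, and this defines a local diffeomorphism $u$ with $g\circ u=f$. It is an orientation preserving isometry, so it is holomorphic.
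\end{proof}

\section{Construction}\label{construction}
We write
\[
I=[-1,1],\qquad M=\bC\setminus I,\qquad \xi^\lambda(z)=\begin{pmatrix}0&\lambda^{-1}\\ z^2-1&0\end{pmatrix}.
\]
The holomorphic solutions of $Y'=\xi^\lambda Y$ are the vectors $Y=(y,\lambda y')^T$ with
\begin{equation}\label{weber}
y''=\lambda^{-1}(z^2-1)\,y .
\end{equation}

\begin{defn}\label{classP}
Let $\cP$ be the set of CMC immersions $f:\bC\to\bR^3$ for which there are $\delta\in(0,1]$ and a smooth map $G:\bC\times\{|\lambda|<\delta\}\to GL_2(\bC)$, holomorphic in $\lambda$, such that
\begin{equation}\label{gauge}
dG+A^\lambda G+G\,\xi^\lambda dz=0\qquad\text{for }0<|\lambda|<\delta .
\end{equation}
\end{defn}
Equation \eqref{gauge} means that $GY$ is parallel for $d+A^\lambda$ whenever $Y'=\xi^\lambda Y$. Note that $G$ is required to be regular at $\lambda=0$.

\begin{prop}[\textit{Cf.} \cite{DPW}]\label{nonempty}
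The set $\cP$ is not empty.
\end{prop}
\begin{proof}
We use the Iwasawa decomposition \cite[Theorem 8.1.1]{PS}. Every smooth loop $\Phi:S^1\to SL_2(\bC)$ is uniquely a product $G^{-1}\Psi$, where $\Psi$ is a loop in $SU(2)$ equal to the identity at $\lambda=1$ and $G$ extends to a holomorphic map from the unit disk to $SL_2(\bC)$. Both factors depend smoothly on $\Phi$.

Apply this, for each $z$, to the fundamental solution of $\Phi'=\xi^\lambda\Phi$ which is the identity at $z=0$. Then
\[
A^\lambda:=-d\Psi\,\Psi^{-1}=-dG\,G^{-1}-G\,\xi^\lambda G^{-1}dz .
\]
By the first expression, $A^\lambda$ is $\su$-valued on the circle and vanishes at $\lambda=1$. By the second, it extends to a flat family on the punctured disk, with a simple pole at $0$ whose residue is a nowhere zero nilpotent matrix times $dz$. Lemma \ref{converse} gives a CMC immersion, and it satisfies \eqref{gauge}.
\end{proof}

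\begin{lem}\label{hopf}
Every $f\in\cP$ has Hopf differential $(z^2-1)dz^2$, and $\ker\varphi$ is spanned by the first column of $G(z,0)$.
\end{lem}
\begin{proof}
Let $v_1,v_2$ be the columns of $G(z,0)$ and let $w$ be the first column of $\partial_\lambda G(z,0)$. The coefficient of $\lambda^{-1}dz$ in \eqref{gauge} gives $\varphi v_1=0$ and $\varphi v_2=-v_1$. The first column of the coefficient of $\lambda^0dz$ gives
\[
(v_1)_z+\varphi w+(z^2-1)v_2=0 .
\]
Applying $\varphi$, we get $\varphi(v_1)_z=(z^2-1)v_1$. The claim follows from Lemma \ref{kernel}.
\end{proof}

\begin{lem}\label{simple}
Every $f\in\cP$ is simple.
\end{lem}
\begin{proof}
Let $u$ be a germ of biholomorphism with $f\circ u=f$. We claim that $u$ can be continued along any smooth path $c:[0,1]\to\bC$ starting at its base point. Suppose that it has been continued along $c|_{[0,t)}$. The path $u\circ c$ has the same $q$-length as $c|_{[0,t)}$, which is finite. Since $|z^2-1|^{1/2}|dz|$ defines a complete distance on $\bC$, this path has a limit $s$ at time $t$. By Lemma \ref{matching}, the points $c(t)$ and $s$ are matched. The corresponding germ continues $u$, because $f$ is injective near $s$. This proves the claim.

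By the monodromy theorem, $u$ and $u^{-1}$ extend to entire functions, so $u$ is affine. It permutes the zeros $\pm1$ of the Hopf differential, and therefore fixes $0$. As $f$ is injective near $0$, the map $u$ is the identity.
\end{proof}

The following is the dressing by a simple factor with a real pole.

\begin{prop}[\textit{Cf.} \cite{TU,BDLQ}]\label{dressing}
Let $f\in\cP$, with $G$ and $\delta$ as in Definition \ref{classP}. Let $0<\alpha<\delta$ and let $y\not\equiv0$ solve \eqref{weber} for $\lambda=\alpha$. Denote by $L(z)$ the line spanned by $G(z,\alpha)\,(y,\alpha y')^T$. Then
\[
\tilde f=f+\frac{1+\alpha}{1-\alpha}\,\nu(L)
\]
belongs to $\cP$.
\end{prop}
\begin{proof}
Since $y$ and $y'$ have no common zero, $L$ is a smooth line bundle over $\bC$. It is parallel for $d+A^\alpha$, so its orthogonal projection $\pi$ satisfies
\begin{equation}\label{parallel}
\pi^\perp(A^\alpha+d\pi)\pi=0 .
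\end{equation}
Define
\[
r(\lambda)=\frac{1-\alpha\lambda}{\lambda-\alpha},\qquad R=\pi+r(\lambda)\pi^\perp,\qquad \tilde A^\lambda=RA^\lambda R^{-1}-dR\,R^{-1}.
\]
The connection $d+\tilde A^\lambda$ is flat, and $\tilde A^\lambda$ is traceless because $\det R$ does not depend on $z$. With respect to $L\oplus L^\perp$, the diagonal blocks of $\tilde A^\lambda$ are those of $A^\lambda$, and the other two blocks are
\begin{align*}
\pi^\perp\tilde A^\lambda\pi&=r\,\pi^\perp(A^\lambda+d\pi)\pi-\pi^\perp d\pi\,\pi,\\
\pi\tilde A^\lambda\pi^\perp&=r^{-1}\pi(A^\lambda-d\pi)\pi^\perp+\pi\,d\pi\,\pi^\perp .
\end{align*}
In the closed unit disk $r$ has no zeros, and its only pole is a simple one at $\alpha$. By \eqref{parallel}, $\tilde A^\lambda$ is regular there. On the unit circle $|r|=1$, so $R$ is unitary and $\tilde A^\lambda$ is $\su$-valued. Since $r(1)=1$, we have $\tilde A^1=0$. Since $r(0)$ is finite and non-zero, $\tilde A^\lambda$ has a simple pole at $0$ with residue conjugate to $\varphi\,dz$.

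By Lemma \ref{converse}, $\tilde A^\lambda$ is the family of a CMC immersion of $\bC$. By \eqref{recover}, the differential of this immersion is
\[
df+2i\,r'(1)\,d\pi^\perp=df+\frac{1+\alpha}{1-\alpha}\,d\nu(L)=d\tilde f .
\]
Finally, $RG$ is holomorphic and invertible for $|\lambda|<\alpha$, and it satisfies \eqref{gauge} with $\tilde A^\lambda$ in place of $A^\lambda$.
\end{proof}

We apply Proposition \ref{dressing} to the Hermite functions. For $n\ge2$ put
\[
k=2n+1,\qquad \alpha_n=k^{-2},\qquad y_n(z)=H_n(\sqrt k\,z)\,e^{-kz^2/2},
\]
where $H_n$ is the Hermite polynomial of degree $n$. The function $\psi(x)=H_n(x)e^{-x^2/2}$ satisfies $\psi''=(x^2-k)\psi$. Therefore
\begin{equation}\label{hermite}
y_n''=k^2(z^2-1)\,y_n,
\end{equation}
which is \eqref{weber} for $\lambda=\alpha_n$. The zeros $z_1,\dots,z_n$ of $y_n$ are real and simple. They lie in $(-1,1)$, because on each of the real half-lines $x\ge1$ and $x\le-1$ the function $y_n^2$ is convex and tends to zero. We set
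\begin{equation}\label{eta}
\eta_n=\alpha_n\frac{y_n'}{y_n}=\frac1{k^2}\Big(-kz+\sum_{j=1}^n\frac1{z-z_j}\Big).
\end{equation}

\begin{defn}\label{transform}
For $f\in\cP$ and $n$ so large that $\alpha_n<\delta/2$, we define
\[
L_n(z)=G(z,\alpha_n)\,[1:\eta_n(z)],\qquad f_n=f+\frac{1+\alpha_n}{1-\alpha_n}\,\nu(L_n).
\]
By Proposition \ref{dressing}, $f_n\in\cP$.
\end{defn}

\begin{prop}\label{convergence}
On $M$, the immersions $f_n$ converge to the parallel surface $f+N$.
\end{prop}
\begin{proof}
By \eqref{eta}, the function $\eta_n$ is holomorphic on $M$ and
\[
|\eta_n(z)|\le\frac1k\Big(|z|+\frac1{\operatorname{dist}(z,I)}\Big).
\]
So $\eta_n\to0$ with all derivatives on compact subsets of $M$. As $G$ is smooth at $\lambda=0$, the lines $L_n$ converge to $G(z,0)[1:0]$. This line is $\ker\varphi$ by Lemma \ref{hopf}, and Lemma \ref{kernel} gives $\nu(L_n)\to N$.
\end{proof}

\section{Area analysis}\label{areasection}
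We now look at the transforms near the segment $I$. By a \emph{half-disk} we mean a subset of $M$ of the form
\[
B=\{z:\ |z-a|<\rho,\ \pm\operatorname{Im}z>0\},\qquad [a-\rho,a+\rho]\subset(-1,1).
\]
Norms of differentials are taken with respect to the Euclidean metric of $\bC$.

\begin{lem}\label{energy}
Let $m_n=[1:\eta_n]:\bC\to\bC P^1$. For every half-disk $B$,
\[
\lim_{n\to\infty}\int_B|dm_n|^2\,dx\,dy=\infty .
\]
\end{lem}
\begin{proof}
Sturm's comparison theorem, applied to \eqref{hermite} on the real line, has two consequences. Consecutive zeros of $y_n$ are at distance at least $\pi/k$, and the number of zeros in any fixed subinterval of $(-1,1)$ tends to infinity.

In particular the disks $D_j=\{|z-z_j|<1/k\}$ are disjoint, and each point of $\partial D_j$ is at distance at least $1/k$ from every zero. By \eqref{eta},
\[
|\eta_n|\le\frac{2k+nk}{k^2}<1\qquad\text{on }\partial D_j .
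\]
Since $\eta_n$ has a pole in $D_j$, the argument principle shows that it takes there every value of modulus greater than one. So $m_n(D_j)$ contains a hemisphere. The energy of a holomorphic map is twice its area, hence $\int_{D_j}|dm_n|^2\ge4\pi$. As $\eta_n(\bar z)=\overline{\eta_n(z)}$, the upper and the lower half of $D_j$ contribute at least $2\pi$ each. The number of these halves contained in $B$ tends to infinity.
\end{proof}

\begin{thm}\label{area}
Let $f\in\cP$. The CMC immersions $f_n:\bC\to\bR^3$ have Hopf differential $(z^2-1)dz^2$, they converge on $M$ to the immersion $f+N$, and
\[
\lim_{n\to\infty}\Area(f_n|_B)=\infty
\]
for every half-disk $B$.
\end{thm}
\begin{proof}
In view of Lemmas \ref{closed} and \ref{hopf} and Proposition \ref{convergence}, only the last claim needs a proof. We have $m_n=G(z,\alpha_n)^{-1}L_n$. The map $(z,\lambda,L)\mapsto G(z,\lambda)^{-1}L$ is smooth on the compact set $\{|z|\le1\}\times\{|\lambda|\le\delta/2\}\times\bC P^1$. So there is a constant $C$, independent of $n$, such that on $B$
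\[
|dm_n|\le C\big(1+|d\nu(L_n)|\big)\le C\big(1+|df|+|df_n|\big).
\]
The function $|df|$ is bounded on $B$, and $\Area(f_n|_B)=\frac12\int_B|df_n|^2dx\,dy$ because $f_n$ is conformal. Lemma \ref{energy} finishes the proof.
\end{proof}
Theorem \ref{B} follows by restricting the immersions $f_n$ to the disk $|z|\le2$.

\section{Limit analysis}\label{limit}
We regard $\cP$, by restriction, as a subset of the Fr\'echet space $C^\infty(M,\bR^3)$, and we denote its closure by $\cY$. It is a non-empty complete metrizable space. The elements of $\cP$ have trivial holonomy, since they are defined on $\bC$. By Lemmas \ref{closed} and \ref{hopf}, every element of $\cY$ is a CMC immersion of $M$ with trivial holonomy and Hopf differential $(z^2-1)dz^2$.

\begin{lem}\label{involution}
The map $T(f)=f+N$ is a homeomorphism of $\cY$ onto itself.
\end{lem}
\begin{proof}
The map $T:\cY\to C^\infty(M,\bR^3)$ is continuous, and $T(\cP)\subset\cY$ by Proposition \ref{convergence}. Hence $T(\cY)\subset\cY$. By Lemma \ref{closed} the normal of $T(f)$ is $-N$, so $T\circ T$ is the identity.
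\end{proof}

\begin{prop}\label{generic}
There is a dense $G_\delta$ subset of $\cY$ whose elements are simple and have infinite area on every half-disk.
\end{prop}
\begin{proof}
For a half-disk $B$ and a positive integer $\ell$, let
\[
V_{B,\ell}=\{f\in\cY:\ \Area(f|_B)>\ell\}.
\]
The area of $B$ is the supremum of the areas of its compact subsets, so $V_{B,\ell}$ is open. By Theorem \ref{area}, its closure contains $T(\cP)$, which is dense in $\cY$ by Lemma \ref{involution}. So $V_{B,\ell}$ is dense.

For a compact set $K\subset M$, let $U_K$ be the set of $f\in\cY$ for which no two distinct points of $K$ are matched. It contains $\cP$ by Lemma \ref{simple}, so it is dense. To see that it is open, let $g_j\to f$ in $\cY$, and let $p_j\ne s_j$ be points of $K$ matched for $g_j$. We may assume that $p_j\to p$ and $s_j\to s$. As $f$ is an immersion, for large $j$ the maps $g_j$ are injective on a fixed neighborhood of $p$. Hence $p\ne s$. By Lemma \ref{matching} these points are matched for $f$, so $f\notin U_K$.

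Now apply Baire's theorem to the sets $V_{B,\ell}$, with $B$ of rational center and radius, and to the sets $U_K$, with $K$ in a countable exhaustion of $M$.
\end{proof}

\begin{thm}\label{annulus}
Let $f\in\cY$ be simple and have infinite area on every half-disk. Then:
\begin{itemize}
\item[I.] $f$ has an associate deformation.
\item[II.] Let $\gamma\subset M$ be a smooth simple closed curve surrounding $I$, and let $U$ be a neighborhood of $\gamma$. If $f|_U=g\circ h$, where $g:S\to\bR^3$ is a branched CMC surface and $h:U\to S$ is smooth, then $[h\circ\gamma]\neq0$ in $H_1(S;\bZ)$.
\item[III.] If $M$ is an open subset of a connected Riemann surface $S$ and $f$ extends to a branched CMC surface $g:S\to\bR^3$, then $S=M$.
\end{itemize}
\end{thm}
\begin{proof}
Item I follows from Lemma \ref{associates}.

We prove Item II. Since $f$ is an immersion, $h$ is a local diffeomorphism which avoids the branch points of $g$. It is a local isometry. It preserves orientation, because both surfaces are oriented by their mean curvature vector. So every $p\in U$ is matched with $h(p)$, and $h$ is injective because $f$ is simple.

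Suppose that the simple closed curve $h(\gamma)$ is null-homologous. Then it is the boundary of a compact subsurface $\Delta\subset S$. A one-sided collar of $\gamma$ is mapped into the interior of $\Delta$. Let $\Omega$ be the component of $M\setminus\gamma$ which contains this collar, and define
\begin{align*}
W&=\{p\in\Omega:\ p\text{ is matched with an interior point of }\Delta\},\\
Z&=\{p\in\Omega:\ f(p)=g(s)\text{ for some branch point }s\in\Delta\}.
\end{align*}
The set $W$ is open and non-empty. The set $Z$ is closed and discrete in $\Omega$, since $\Delta$ contains finitely many branch points and $f$ is locally injective. In particular $\Omega\setminus Z$ is connected.

We claim that $W\setminus Z$ is closed in $\Omega\setminus Z$. Let $p_j\in W$ converge to $p\in\Omega\setminus Z$, and let $s_j\in\Delta$ be matched with $p_j$. After passing to a subsequence, $s_j\to s\in\Delta$. As $g(s)=f(p)$, the point $s$ is regular, and Lemma \ref{matching} shows that it is matched with $p$. If $s$ belonged to $\partial\Delta=h(\gamma)$, then $p$ would be matched with a point of $\gamma$, contrary to the simplicity of $f$. Hence $p\in W$. This proves the claim, and so $W\supset\Omega\setminus Z$.

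Let $\Delta'$ be the open set of interior points of $\Delta$ which are matched with a point of $\Omega$. That point is unique, because $f$ is simple. We thus obtain a surjective local isometry $\Delta'\to W$ which preserves the Hopf differential. On either surface, consider the measure
\[
\mu=\big(e^{2\omega}+|q|\big)\,dx\,dy .
\]
It is finite on compact subsets of $S$, by \eqref{quartic}. Therefore
\[
\mu(\Omega)=\mu(W)\le\mu(\Delta')<\infty .
\]
But if $\Omega$ is the inner component of $M\setminus\gamma$, it contains a half-disk and has infinite area. If it is the outer component, then $\int_\Omega|z^2-1|\,dx\,dy=\infty$. This contradiction proves Item II.

We prove Item III. Suppose that $S\ne M$. Then there is a smooth path $c:[0,1]\to S$ with $c([0,1))\subset M$ and $s=c(1)\notin M$. It has finite $q$-length. Viewed as a path in $\bC$, it therefore converges as $t\to1$ to some point $a$, and $a\in I$ since $s\notin M$.

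Choose $\epsilon>0$ such that the set of points of $S$ at $q$-distance less than $2\epsilon$ from $s$ is relatively compact. Choose a disk $D\subset\bC$ centered at $a$, so small that any two points in a component of $D\setminus I$ are joined within it by a path of $q$-length less than $\epsilon$. For $t$ close to $1$, the point $c(t)$ lies in one such component $D'$ and is at $q$-distance less than $\epsilon$ from $s$. Hence $D'$ is relatively compact in $S$ and has finite area. This is impossible, because $D'$ contains a half-disk.
\end{proof}
Proposition \ref{generic} and Theorem \ref{annulus} together prove Theorem \ref{A}.

\section{Application}\label{application}
We transfer the annulus to other surfaces by the relative form of the submersion theorem of A. Phillips \cite{Phillips}, see \cite[Section 7.2]{EM}. We need the following case. Let $\Sigma$ and $M$ be surfaces, and let $C\subset\Sigma$ be a compact set such that no component of $\Sigma\setminus C$ is relatively compact. Let $\sigma_0$ be a local diffeomorphism from a neighborhood of $C$ to $M$. If $d\sigma_0$ agrees near $C$ with a bundle map $T\Sigma\to TM$ which is an isomorphism on each fiber, then $\sigma_0$ agrees near $C$ with a local diffeomorphism $\Sigma\to M$.

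\begin{thm}\label{topologies}
Let $\Sigma$ be a connected non-compact orientable surface which is not simply connected. For some conformal structure on $\Sigma$ there is a CMC immersion $\Sigma\to\bR^3$, with an associate deformation, which does not factor through any simply connected branched CMC surface.
\end{thm}
\begin{proof}
The fundamental group of $\Sigma$ is free and non-trivial, so there is a smooth simple closed curve $C\subset\Sigma$ which is not null-homologous. No component of $\Sigma\setminus C$ is relatively compact. Moreover, some closed curve or properly embedded line crosses $C$ exactly once. Hence the restriction $H^1(\Sigma;\bZ)\to H^1(C;\bZ)$ is onto.

Let $\sigma_0$ be an orientation preserving diffeomorphism from a neighborhood of $C$ to a neighborhood of the circle $\gamma=\{|z|=2\}$ in $M$, with $\sigma_0(C)=\gamma$. Both $\Sigma$ and $M$ are parallelizable. So a bundle map which is an orientation preserving isomorphism on each fiber is the same as a map from $\Sigma$ to $M\times GL_2^+(\bR)$. This space is homotopy equivalent to $S^1\times S^1$, so the surjectivity above shows that the germ of $d\sigma_0$ along $C$ extends to such a bundle map. We obtain a local diffeomorphism $\sigma:\Sigma\to M$ equal to $\sigma_0$ near $C$, and we use it to pull back the conformal structure.

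Let $f$ be as in Theorem \ref{annulus}. Then $f\circ\sigma$ is a CMC immersion, with associate deformation $f^t\circ\sigma$. If $f\circ\sigma=g\circ h$ for a branched CMC surface $g:S\to\bR^3$, then $f=g\circ(h\circ\sigma_0^{-1})$ near $\gamma$. By Item II of Theorem \ref{annulus}, $S$ is not simply connected.
\end{proof}

\end{document}
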